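\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Rd}{\R^{\dd}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\cd}{\mathsf{c}_{\dd}}
\newcommand{\mub}{\mu_\beta}
\newcommand{\muv}{\mu_\infty}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A heat flow barrier for the thermal equilibrium measure]{A heat flow barrier for the thermal approximation of the equilibrium measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Armstrong and Serfaty on the convergence of the thermal equilibrium measure of a Coulomb gas to the equilibrium measure as the inverse temperature $\beta$ tends to infinity. The rate $\beta^{-1}$ for the potentials and the description of the boundary layer come from two applications of a domination principle. In the first we compare with the equilibrium measure, and in the second with its evolution under the heat flow for a time of order $\beta^{-1}$. The expansion in the bulk then follows from the maximum principle and the gradient estimate for the Laplacian, with a boundary error that decays exponentially on the scale $\beta^{-1/2}$.
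\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and background}
Let $\dd\ge2$ and let $\g$ be the Coulomb kernel of $\Rd$,
\[
\g(x):=\begin{cases}-\log|x| & \text{if } \dd=2,\\ |x|^{2-\dd} & \text{if } \dd\ge3,\end{cases}
\]
so that $-\Delta\g=\cd\delta_0$ for a constant $\cd>0$. We write $h^\mu:=\g*\mu$ for the potential of a measure $\mu$. A gas of many charges which repel each other through $\g$ and are confined by a potential $V$ is governed, to leading order, by the energy
\[
\mathcal E(\mu):=\frac12\iint\g(x-y)\,d\mu(x)\,d\mu(y)+\int V\,d\mu .
\]
Its minimizer $\muv$ over probability measures is the \emph{equilibrium measure}. For a suitable constant $c_\infty$, the function
\begin{equation}\label{zeta}
\zeta:=h^{\muv}+V-c_\infty
\end{equation}
is nonnegative and vanishes on the support $\Sigma$ of $\muv$. In other words, $h^{\muv}$ solves the obstacle problem with obstacle $c_\infty-V$.

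At inverse temperature $\beta$, in the mean-field scaling of \cite{MS,CLMP,Kie}, the energy is replaced by the free energy
\begin{equation}\label{free}
\mathcal E_\beta(\mu):=\mathcal E(\mu)+\frac1\beta\int\mu\log\mu ,
\end{equation}
which is set to $+\infty$ unless $\mu$ has a density and $\int V\,d\mu<\infty$. Its minimizer $\mub$, the \emph{thermal equilibrium measure}, satisfies
\begin{equation}\label{EL}
h^{\mub}+V+\frac1\beta\log\mub=c_\beta\quad\text{in }\Rd
\end{equation}
for a constant $c_\beta$. We are concerned with the speed at which $\mub$ approaches $\muv$ as $\beta\to\infty$.

For quadratic $V$, estimates were obtained by Rougerie, Serfaty and Yngvason \cite{RSY}. For the analogous problem on a compact K\"ahler manifold, Berman \cite{Ber} showed that the potentials converge uniformly at the rate $\beta^{-1}\log\beta$, with no logarithm in one of the two inequalities. Armstrong and Serfaty \cite[Theorem 1]{AS} then proved the rate $\beta^{-1}$ in $\Rd$, together with Gaussian bounds outside $\Sigma$ and an expansion to all orders inside $\Sigma$. Their theorem is an input to the study of Coulomb gases at small scales \cite{AS2,Ser2,Tho} and is presented in \cite[Section 2.5]{Ser}. We know of no proof other than the original one.

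The difficult part of that proof is the upper bound on $h^{\mub}-c_\beta$, or equivalently the lower bound on $\mub$. It is first established with a logarithmic loss. A study of the radial problem then gives a lower bound on $\mub$ slightly inside $\Sigma$. Finally the logarithm is removed by reflecting the mass of the boundary layer into $\Sigma$ and estimating the potential of the resulting double layer in boundary coordinates.

We replace these three steps by a single comparison with an explicit measure. Set
\begin{equation}\label{defu}
u:=\beta\,(h^{\mub}-c_\beta-h^{\muv}+c_\infty),\qquad\text{so that}\qquad \mub=e^{-u}e^{-\beta\zeta}
\end{equation}
by \eqref{zeta} and \eqref{EL}. The task is to bound $u$ independently of $\beta$. For two probability densities $\mu$ and $\nu$, the domination principle says that the supremum of $h^\mu-h^\nu$ can be computed on the set $\{\mu\ge\nu\}$. On $\{\mub\ge\nu\}$ we have $e^u\le e^{-\beta\zeta}/\nu$. Hence $u$ is bounded above as soon as there is a probability density $\nu$ with
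\begin{equation}\label{wish}
e^{-\beta\zeta}\le C\nu\qquad\text{and}\qquad|h^\nu-h^{\muv}|\le\frac C\beta\qquad\text{in }\Rd .
\end{equation}
Our observation is that the heat flow provides one. Running it from $\muv$ for a time $t$ of order $\beta^{-1}$ changes the potential by $O(t)$ and creates a Gaussian tail of width $\sqrt t$, which is just what \eqref{wish} requires near $\Sigma$. A correction of mass $O(\beta^{-1})$ takes care of the region far from $\Sigma$.

The other parts of the proof become shorter as well. One domination principle serves in all dimensions, and it also gives the uniqueness of $\mub$ and the lower bound on $u$. In the bulk we work with the logarithm of the ratio between $\mub$ and its approximation. This solves a semilinear equation for the ordinary Laplacian, so the Caccioppoli iteration and the De Giorgi--Nash and Schauder estimates of \cite{AS} are not needed.

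Several ingredients are borrowed. The domination principle is a variant of a classical result \cite[Theorem II.3.2]{ST}, and we prove it with a test function of the kind used in the $L^1$ theory of semilinear equations \cite{BBC}. That the lower bound on $u$ follows from a maximum principle is known from \cite{Ber,AS}. The heat flow has been used before to regularize Coulomb energies, for instance by Garc\'ia-Zelada \cite{GZ}. From \cite{AS} we keep the approximations $f_k$ below and their estimates, the rescaling at length $\beta^{-1/2}$, and the way the gradient and tail bounds are deduced from the bound on $u$.

\subsection{Assumptions and statement of the result}
To treat all dimensions together, we let
\[
\ell(x):=\begin{cases}\log(1+|x|)&\text{if }\dd=2,\\0&\text{if }\dd\ge3,\end{cases}
\qquad W:=V-\ell,\qquad\delta(x):=\dist(x,\Sigma).
\]
We assume that, for some $b>0$ and $\alpha>0$,
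\begin{gather}
V\in C^2(\Rd)\quad\text{and}\quad W(x)\to+\infty\ \text{ as }|x|\to\infty,\label{A1}\\
\int_{\Rd}(1+\ell)\,e^{-bW}<\infty,\label{A2}\\
\partial\Sigma\in C^{1,1}\quad\text{and}\quad\Delta V\ge\alpha\ \text{ in a neighborhood of }\Sigma,\label{A3}\\
\zeta\ge\alpha\min(\delta^2,1)\quad\text{in }\Rd.\label{A4}
\end{gather}
These are the assumptions of \cite{AS}, except that \eqref{A2} is a consequence of the integrability condition made there; see Remark \ref{compare}.

Like \cite{AS}, we start from the classical description of the equilibrium measure (see \cite{ST}, \cite{Caf} and \cite[Chapter 2]{Ser}): it exists and is unique, $\Sigma$ is compact, and
\begin{equation}\label{classical}
\muv=\frac{\Delta V}{\cd}\mathbf 1_\Sigma,\qquad\zeta\ge0\ \text{ in }\Rd,\qquad\zeta=0\ \text{ in }\Sigma .
\end{equation}
We set $\Lambda:=\max_\Sigma\Delta V/\cd$. The regularity of $\partial\Sigma$ enters only through the following two consequences of \eqref{A3} and \eqref{classical}, for which a Lipschitz boundary would be enough:
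\begin{equation}\label{geom}
\muv(B_r(z))\ge c\min(r,1)^{\dd},\qquad|\{0<\delta<r\}|\le C(r+r^{\dd})\qquad(z\in\Sigma,\ r>0).
\end{equation}

\begin{theo}\label{main}
Assume \eqref{A1}--\eqref{A4} and let $\beta_0>b$. For every $\beta\ge\beta_0$, the functional \eqref{free} has a unique minimizer $\mub$ among probability measures, and \eqref{EL} holds. There are constants $C,c>0$, depending only on $V$, $\dd$, $b$ and $\beta_0$, such that
\begin{equation}\label{twosided}
c\,e^{-\beta\zeta}\le\mub\le\Lambda\,e^{-\beta\zeta}\quad\text{in }\Rd,
\end{equation}
and
\begin{gather}
0<\mub\le C\min\big(1,\,e^{-\beta(V-\ell-C)}\big)\quad\text{in }\Rd,\label{upper}\\
\mub\ge c\quad\text{in }\Sigma,\label{lower}\\
\exp(-C\beta\delta^2-C)\le\mub\le\exp(-c\beta\delta^2+C)\quad\text{in }\{\delta\le1\},\label{gauss}\\
\|h^{\mub}-c_\beta-h^{\muv}+c_\infty\|_{L^\infty(\Rd)}\le\frac C\beta,\label{pot}\\
\|\nabla(h^{\mub}-h^{\muv})\|_{L^\infty(\Rd)}\le\frac C{\sqrt\beta},\label{grad}\\
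\mub(\Sigma^c)+\int_{\Sigma^c}\mub\,|\log\mub|\le\frac C{\sqrt\beta}.\label{tail}
\end{gather}
Suppose further that $V\in C^{2m,\gamma}$ for an integer $m\ge2$ and some $\gamma\in(0,1]$, and define
\begin{equation}\label{deff}
f_0:=\frac{\Delta V}{\cd},\qquad f_{k+1}:=\frac{\Delta V}{\cd}+\frac1{\beta\cd}\Delta\log f_k .
\end{equation}
If $\beta$ is large enough, then $f_k\in C^{2(m-k-1),\gamma}(\Sigma)$ for $0\le k\le m-1$. Moreover, for every even $n$ with $0\le n\le2m-4$, every $\gamma'\in[0,\gamma]$ and every $r\ge0$,
\begin{equation}\label{bulk}
\|\mub-f_{m-2-n/2}\|_{C^{n,\gamma'}(\Sigma_r)}\le C\beta^{\frac{n+\gamma'}2}e^{-c\sqrt\beta\,r}+C\beta^{1+n-m+\frac{\gamma'}2},
\end{equation}
where $\Sigma_r:=\{x\in\Sigma:\dist(x,\partial\Sigma)\ge r\}$. Here the constants and the threshold on $\beta$ also depend on $m$.
\end{theo}

\begin{remark}\label{compare}
Theorem \ref{main} contains \cite[Theorem 1]{AS}. The two formulations differ in three respects.

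(i) In \cite{AS} it is assumed that $e^{-\beta W/2}$ and, if $\dd=2$, also $|x|\log^2|x|\,e^{-\beta W}$ are integrable at infinity. If this holds for one value $\beta=\beta_1$, then H\"older's inequality applied to
\[
(1+\ell)e^{-2\beta_1W/3}=\big((1+\ell)^3e^{-\beta_1W}\big)^{1/3}\big(e^{-\beta_1W/2}\big)^{2/3}
\]
gives \eqref{A2} with $b=\frac23\beta_1$, and we may take $\beta_0=\frac34\beta_1$. The choice $\beta_1=\frac83$ covers the whole range $\beta>2$ of \cite{AS}, with constants depending only on $V$ and $\dd$.

(ii) For $\dd=2$, the bound \eqref{upper} is printed in \cite{AS} with $\log|x|$ in place of $\ell$. The two are equivalent away from the origin. At the origin the printed bound vanishes, and what is proved there is \eqref{upper}. Similarly, the constants on the two sides of \eqref{gauss} are denoted there by the same letter but are distinct.

(iii) The bulk estimate of \cite{AS} is a bound near a point $x\in\Sigma$. It has the factor $\exp(-C\log^2(\beta r^2))$, with $r=\dist(x,\partial\Sigma)$, in place of our exponential. Now $B_{r/2}(x)\subset\Sigma_{r/2}$, and for all $A,s_0>0$ we have $e^{-cs/2}\le C_{A,s_0}\exp(-A\log^2(s^2))$ when $s\ge s_0$. So \eqref{bulk} implies that estimate whenever $\sqrt\beta\,r$ is bounded below. This restriction is implicit in \cite{AS}, and Remark \ref{edge} shows that it cannot be dropped.
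\end{remark}

Section \ref{sec2} contains the domination principle and the construction of $\mub$. In Section \ref{sec3} we build the barrier and bound $u$. We deduce \eqref{twosided}--\eqref{tail} in Section \ref{sec4} and prove \eqref{bulk} in Section \ref{sec5}.

\section{The domination principle and existence of the minimizer}\label{sec2}

From now on $\beta\ge\beta_0$. The letters $C$ and $c$ stand for positive constants with the dependence stated in Theorem \ref{main}, whose values may change from line to line. We identify measures with their densities.

The only regularity estimate we need is the gradient bound for Poisson's equation \cite[Section 3.4 and Lemma 4.1]{GT}. If $w$ is bounded and continuous in $B_r(x)$ and its distributional Laplacian is bounded there, then $w\in C^1(B_r(x))$ and
\begin{equation}\label{poisson}
|\nabla w(x)|\le C\big(r^{-1}\|w\|_{L^\infty(B_r(x))}+r\|\Delta w\|_{L^\infty(B_r(x))}\big).
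\end{equation}

Call a probability density $\mu$ \emph{admissible} if it is bounded and $\int\ell\,d\mu<\infty$. Then $h^\mu$ is $C^1$, with $\nabla h^\mu=\nabla\g*\mu$ and $-\Delta h^\mu=\cd\mu$, and
\begin{equation}\label{hbounded}
h^\mu+\ell\in L^\infty(\Rd).
\end{equation}
For $\dd\ge3$, \eqref{hbounded} holds because $0\le\g\le1+\g\mathbf 1_{B_1}$. For $\dd=2$, it follows by integrating in $y$ the inequalities
\begin{equation}\label{kernel}
-\ell(y)\le\g(x-y)+\ell(x)\le\ell(y)+\log\big(1+|x-y|^{-1}\big),
\end{equation}
which restate $|x-y|\le(1+|x|)(1+|y|)$ and $1+|x|\le(1+|y|)(1+|x-y|)$.

The density $\muv$ is admissible, so \eqref{hbounded} gives
\begin{equation}\label{zetaW}
|\zeta-W|\le C\quad\text{in }\Rd .
\end{equation}
By \eqref{A1} and \eqref{A2}, the densities $\rho_s:=e^{-sW}/Z_s$, where $Z_s:=\int e^{-sW}$, are admissible for all $s\ge b$.

\begin{lem}[Domination principle]\label{dom}
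If $\mu$ and $\nu$ are admissible, then
\[
\sup_{\Rd}\,(h^\mu-h^\nu)=\sup_{\{\mu\ge\nu\}}(h^\mu-h^\nu).
\]
\end{lem}

\begin{proof}
Let $f:=\mu-\nu$ and $h:=h^\mu-h^\nu$. The function $h$ is bounded by \eqref{hbounded}, and $\{f\ge0\}$ is nonempty since $\int f=0$. Let $M$ be the supremum of $h$ on this set and $w:=(h-M)_+$, so that $wf\le0$. Take a cutoff $\chi$ with $\mathbf 1_{B_R}\le\chi\le\mathbf 1_{B_{2R}}$ and $|\nabla\chi|\le2/R$. Testing $-\Delta h=\cd f$ against $\chi w$ gives
\[
\int_{B_R}|\nabla w|^2\le\frac{2\|w\|_{L^\infty}}R\int_{B_{2R}}|\nabla h| .
\]
Since $\int f=0$ and $\nabla\g$ is homogeneous of degree $1-\dd$,
\[
\frac1R\int_{B_{2R}}|\nabla h|\le\int_{\Rd}|f(y)|\int_{B_2}\big|\nabla\g(z-y/R)-\nabla\g(z)\big|\,dz\,dy .
\]
The inner integral is at most $2\int_{B_2}|\nabla\g|$. For each $y$ it tends to $0$ as $R\to\infty$, by continuity of translations in $L^1_{\mathrm{loc}}$. Dominated convergence yields $\nabla w=0$. As $w$ vanishes on $\{f\ge0\}$, it vanishes everywhere.
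\end{proof}

In the next proof we obtain \eqref{EL} by moving a minimizer toward the Gibbs measure of its own potential. This competitor is familiar from the study of mean-field Langevin dynamics \cite{NWS}. It spares us from proving beforehand that the minimizer is positive or bounded.

\begin{lem}\label{exist}
The functional $\mathcal E_\beta$ has a unique minimizer $\mub$. It is admissible, positive and of class $C^2$, and it satisfies \eqref{EL}.
\end{lem}

\begin{proof}
\emph{Step 1: existence.} The kernel $K(x,y):=\g(x-y)+\ell(x)+\ell(y)$ is lower semicontinuous and nonnegative (by \eqref{kernel} if $\dd=2$). On probability measures, define
\[
F(\mu):=\frac12\iint K\,d\mu\,d\mu+\frac1\beta H(\mu|\rho_\beta),
\]
where $H(\mu|\rho)=\int\log(d\mu/d\rho)\,d\mu$ is the relative entropy. Recall that $H(\cdot|\rho)$ is convex and nonnegative, vanishes only at $\rho$, and has weakly compact sublevel sets \cite[Section 1.4]{DE}. By \eqref{hbounded},
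\begin{equation}\label{Kbounded}
\sup_x\int K(x,y)\,d\nu(y)<\infty\quad\text{for every admissible }\nu .
\end{equation}
Thus $F(\rho_\beta)<\infty$. The first term of $F$ is nonnegative and weakly lower semicontinuous, so $F$ has a minimizer.

\emph{Step 2: the equation.} Let $\mu$ be any minimizer of $F$ and $U(x):=\int K(x,y)\,d\mu(y)\ge0$. By \eqref{Kbounded} we have $\int U\,d\rho_\beta<\infty$, so $U$ is finite almost everywhere and we may define
\[
\nu:=\frac1Ze^{-\beta U}\rho_\beta,\qquad Z:=\int e^{-\beta U}\,d\rho_\beta\in(0,1].
\]
Since $\nu\le\rho_\beta/Z$, the density $\nu$ is admissible and $H(\nu|\rho_\beta)<\infty$. In particular $K$ is integrable against $\mu\otimes\mu$, $\mu\otimes\nu$ and $\nu\otimes\nu$. For $\sigma\in\{\mu,\nu\}$ we have
\[
\beta\int U\,d\sigma+H(\sigma|\rho_\beta)=H(\sigma|\nu)-\log Z .
\]
Minimality and the convexity of $H$ therefore give, as $t\downarrow0$,
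\begin{align*}
0\le F\big((1-t)\mu+t\nu\big)-F(\mu)
&\le t\int U\,d(\nu-\mu)+\frac t\beta\big(H(\nu|\rho_\beta)-H(\mu|\rho_\beta)\big)+O(t^2)\\
&=-\frac t\beta H(\mu|\nu)+O(t^2).
\end{align*}
Hence $\mu=\nu$. So $\mu$ is admissible, $U=h^\mu+\ell+\int\ell\,d\mu$, and the identity $\mu=\nu$ is \eqref{EL}. This equation shows that $\mu$ is positive and $C^1$. Then $h^\mu$ is $C^2$, and so is $\mu$.

\emph{Step 3: uniqueness.} If $\mu$ and $\mu'$ both minimize $F$, then $\log(\mu'/\mu)$ differs from $\beta(h^\mu-h^{\mu'})$ by a constant. It is nonpositive on $\{\mu\ge\mu'\}$, hence everywhere by Lemma \ref{dom}. Thus $\mu'\le\mu$, and equality follows because the masses agree.

Finally, $\mathcal E_\beta(\mu)=F(\mu)-\beta^{-1}\log Z_\beta$ whenever $\int V\,d\mu<\infty$. The minimizer of $F$ meets this condition, since it is at most $\rho_\beta/Z$ and $\beta>b$. It is therefore the unique minimizer of $\mathcal E_\beta$.
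\end{proof}

\section{The heat flow barrier and two-sided bound on \texorpdfstring{$\mub$}{mu beta}}\label{sec3}

\subsection{Construction of the barrier}
We first split $e^{-\beta\zeta}$ into a Gaussian part and a small remainder. The extra factor $1+\beta\zeta$ will serve for the entropy in \eqref{tail}.

\begin{lem}\label{split}
There is $a>0$, independent of $\beta$, such that
\[
(1+\beta\zeta)\,e^{-\beta\zeta}\le C\big(e^{-a\beta\delta^2}+\beta^{-1}\rho_b\big)\quad\text{in }\Rd .
\]
\end{lem}

\begin{proof}
Let $\theta:=\frac12(1-b/\beta_0)>0$ and $a:=\theta\alpha$. Since $\beta\ge2\theta\beta+b$ and $\zeta\ge0$, the left side is at most $Ce^{-\theta\beta\zeta}e^{-b\zeta}$. Where $\delta\le1$, this is at most $Ce^{-a\beta\delta^2}$ by \eqref{A4}. Where $\delta>1$, it is at most $Ce^{-a\beta}\rho_b\le C\beta^{-1}\rho_b$ by \eqref{A4} and \eqref{zetaW}.
\end{proof}

Let $p_t(x):=(4\pi t)^{-\dd/2}e^{-|x|^2/(4t)}$ be the heat kernel.

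\begin{lem}\label{barrier}
The admissible density
\[
\nu:=(1-\ep)\,p_t*\muv+\ep\rho_b,\qquad t:=\frac1{2a\beta},\qquad\ep:=\frac{\beta_0}{2\beta}\le\frac12,
\]
satisfies \eqref{wish}.
\end{lem}

\begin{proof}
Given $x$, let $z$ be a point of $\Sigma$ nearest to $x$. For $y\in B_{\sqrt t}(z)$ we have $|x-y|^2\le2\delta(x)^2+2t$. Using \eqref{geom} and $t\le C$, we get
\[
p_t*\muv(x)\ge c\,t^{-\dd/2}e^{-\delta(x)^2/(2t)}\,\muv(B_{\sqrt t}(z))\ge c\,e^{-a\beta\delta(x)^2}.
\]
With Lemma \ref{split} this gives $e^{-\beta\zeta}\le C\nu$.

Next, $h^{p_t*\muv}=p_t*h^{\muv}$ and $\partial_s(p_s*h^{\muv})=p_s*\Delta h^{\muv}=-\cd\,p_s*\muv$. Therefore
\[
|h^{p_t*\muv}-h^{\muv}|=\cd\int_0^tp_s*\muv\,ds\le\cd\Lambda t .
\]
The function $h^{\rho_b}-h^{\muv}$ does not depend on $\beta$ and is bounded by \eqref{hbounded}. Hence $|h^\nu-h^{\muv}|\le\cd\Lambda t+C\ep\le C/\beta$.
\end{proof}

\subsection{The comparison argument}

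\begin{prop}\label{key}
The function $u$ defined in \eqref{defu} satisfies $-\log\Lambda\le u\le C$ in $\Rd$.
\end{prop}

\begin{proof}
Since $\mub>0$, the set $\{\muv\ge\mub\}$ is contained in $\Sigma$, where $\zeta=0$. On this set, $e^{-u}=\mub\le\muv\le\Lambda$. As $-u$ equals $\beta(h^{\muv}-h^{\mub})$ up to a constant, Lemma \ref{dom} gives $-u\le\log\Lambda$ everywhere.

Now let $\nu$ be given by Lemma \ref{barrier} and set $\tilde u:=\beta(h^{\mub}-c_\beta-h^\nu+c_\infty)$, so that $|u-\tilde u|\le C$. On $\{\mub\ge\nu\}$ we have
\[
e^u=\frac{e^{-\beta\zeta}}{\mub}\le\frac{e^{-\beta\zeta}}\nu\le C,
\]
and thus $\tilde u\le C$. By Lemma \ref{dom}, $\tilde u\le C$ everywhere, and so $u\le C$ everywhere.
\end{proof}

\section{Estimates on the potential and the boundary layer}\label{sec4}

\begin{proof}[Proof of \eqref{twosided}--\eqref{tail}]
In view of \eqref{defu}, Proposition \ref{key} gives \eqref{twosided} and \eqref{pot}. From \eqref{twosided} we get \eqref{upper} because $\zeta\ge\max(0,W-C)$, and \eqref{lower} because $\zeta=0$ in $\Sigma$. The function $u/\beta$ is bounded by $C/\beta$ and its Laplacian $\cd(\muv-\mub)$ is bounded by $\cd\Lambda$, so \eqref{poisson} with $r=\beta^{-1/2}$ yields \eqref{grad}.

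The upper bound in \eqref{gauss} follows from \eqref{twosided} and \eqref{A4}. The lower bound follows from \eqref{twosided} and the usual quadratic growth estimate $\zeta\le C\delta^2$ in $\{\delta\le1\}$, whose proof we recall. The Laplacian of $\zeta$ is bounded in $\{\delta\le2\}$. Hence the average of $\zeta$ over a ball of radius $s$ in that set differs from its value at the center by at most $Cs^2$. Let $r:=\delta(x)\in(0,1]$ and let $z\in\Sigma$ satisfy $|x-z|=r$. Since $\zeta\ge0$ and $\zeta(z)=0$,
\[
\zeta(x)\le\fint_{B_r(x)}\zeta+Cr^2\le2^{\dd}\fint_{B_{2r}(z)}\zeta+Cr^2\le Cr^2 .
\]

Finally, by \eqref{twosided} and Lemma \ref{split},
\[
\mub\,(1+|\log\mub|)\le C(1+\beta\zeta)e^{-\beta\zeta}\le Ce^{-a\beta\delta^2}+C\beta^{-1}\rho_b .
\]
The last term has integral $C/\beta$, and \eqref{geom} gives
\[
\int_{\Sigma^c}e^{-a\beta\delta^2}=\int_0^\infty2a\beta s\,e^{-a\beta s^2}\,|\{0<\delta<s\}|\,ds\le\frac C{\sqrt\beta}.
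\]
This proves \eqref{tail}.
\end{proof}

\section{Iterative approximation in the bulk}\label{sec5}

Let $V\in C^{2m,\gamma}$, and fix a bounded open neighborhood $\Omega$ of $\Sigma$ in which $\Delta V\ge\alpha$. The $C^j$ norm of a function is the sum of the sup norms of its derivatives of order at most $j$. The following estimates are those of \cite{AS}; we include their proof.

\begin{lem}\label{fk}
If $\beta$ is large enough and $0\le k\le m-1$, then $f_k\in C^{2(m-k-1),\gamma}_{\mathrm{loc}}(\Omega)$ and
\[
f_k\ge c\ \text{ in }\Omega,\qquad\|f_k\|_{C^{2(m-k-1)}(\Omega)}\le C,\qquad\|f_k-f_{k-1}\|_{C^{2(m-k-1)}(\Omega)}\le C\beta^{-k},
\]
the last bound being for $k\ge1$.
\end{lem}

\begin{proof}
For $k=0$ and $k=1$ this is read off from \eqref{deff}. If it holds up to some $k$ with $1\le k\le m-2$, then $f_{k+1}$ is well defined and has the stated regularity, and
\[
f_{k+1}-f_k=\frac1{\beta\cd}\Delta(\log f_k-\log f_{k-1})
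=\frac1{\beta\cd}\Delta\Big((f_k-f_{k-1})\int_0^1\frac{ds}{sf_k+(1-s)f_{k-1}}\Big).
\]
This gives the third bound at rank $k+1$, and the first two follow from it for large $\beta$.
\end{proof}

\begin{proof}[Proof of \eqref{bulk}]
Let $k:=m-2-n/2$. By Lemma \ref{fk},
\begin{equation}\label{fkn}
\|f_k\|_{C^{n+2}(\Omega)}\le C,\qquad\|f_{k+1}-f_k\|_{C^n(\Omega)}\le C\beta^{-k-1}.
\end{equation}
Take $\beta\ge4$ so large that $N:=\{\delta\le2\beta^{-1/2}\}$ lies in $\Omega$, and set $v:=\log(\mub/f_k)\in C^2(\Omega)$. By \eqref{gauss} and Lemma \ref{fk}, $|v|\le C$ in $N$. From \eqref{EL} and \eqref{deff} we have $\Delta\log\mub=\beta(\cd\mub-\Delta V)$ and $\Delta\log f_k=\beta(\cd f_{k+1}-\Delta V)$. Subtracting,
\begin{equation}\label{eqv}
\beta^{-1}\Delta v=\cd f_k\,(e^v-1)+\cd(f_k-f_{k+1})\quad\text{in }\Omega .
\end{equation}

\emph{Step 1: pointwise bound.} The function $q:=\cd f_k\int_0^1e^{sv}\,ds$ is bounded below in $N$ by a constant $q_0>0$ independent of $\beta$. With $L:=-\beta^{-1}\Delta+q$, \eqref{fkn} and \eqref{eqv} give $|Lv|\le C\beta^{-k-1}$. Let $\lambda:=(q_0\beta/\dd)^{1/2}$. We claim that
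\begin{equation}\label{vsup}
|v(x)|\le C\big(e^{-\lambda\dist(x,\Sigma^c)}+\beta^{-k-1}\big)\quad\text{for all }x\in N .
\end{equation}
Put $R:=\dist(x,\Sigma^c)$. If $R=0$, the claim follows from $|v|\le C$. Otherwise let
\[
\psi(y):=\frac{\cosh(\lambda|y-x|)}{\cosh(\lambda R)} .
\]
Since $\sinh s\le s\cosh s$ for $s\ge0$, we have $\Delta\psi\le\dd\lambda^2\psi$, so $L\psi\ge0$ in $B_R(x)$. For a large constant $A$, the function $\Psi:=A(\psi+\beta^{-k-1})$ therefore satisfies $L\Psi\ge|Lv|$ in $B_R(x)$ and $\Psi\ge|v|$ on $\partial B_R(x)$. The maximum principle gives $|v(x)|\le\Psi(x)$, which implies \eqref{vsup}.

\emph{Step 2: derivatives.} Fix $x\in\Sigma_r$ and let $\eta:=e^{-\lambda r}+\beta^{-k-1}\le2$. For any function $w$ write $\hat w(y):=w(x+\beta^{-1/2}y)$. Then \eqref{eqv} becomes
\begin{equation}\label{eqvhat}
\Delta\hat v=\cd\hat f_k\,(e^{\hat v}-1)+\cd(\hat f_k-\hat f_{k+1})\quad\text{in }B_2,
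\end{equation}
and the bounds \eqref{fkn} hold in $B_2$ for the rescaled functions. Let $D_j:=B_{1+2^{-j}}$. We show by induction that, for $0\le j\le n+1$,
\begin{equation}\label{induct}
\|\hat v\|_{C^j(D_j)}\le C\eta\qquad\text{and}\qquad\|\hat f_k\,(e^{\hat v}-1)\|_{C^j(D_j)}\le C\eta .
\end{equation}
At each rank the second bound follows from the first by the chain rule, because $\eta\le2$. For $j=0$ the first bound follows from \eqref{vsup}, since $\dist(\cdot,\Sigma^c)\ge r-2\beta^{-1/2}$ in $B_{2\beta^{-1/2}}(x)$. If \eqref{induct} holds for some $j\le n$, then $\|\Delta\hat v\|_{C^j(D_j)}\le C\eta$ by \eqref{fkn} and \eqref{eqvhat}. Applying \eqref{poisson} to the derivatives of $\hat v$ of order $j$ gives the first bound at rank $j+1$.

Since $f_k(e^v-1)=\mub-f_k$, the case $j=n+1$ of \eqref{induct} yields
\[
|\nabla^i(\mub-f_k)|\le C\beta^{i/2}\eta\quad\text{in }B_{\beta^{-1/2}}(x),\qquad0\le i\le n+1,\quad x\in\Sigma_r .
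\]
For $x,x'\in\Sigma_r$, use this with $i=n+1$ if $|x-x'|<\beta^{-1/2}$ and with $i=n$ otherwise. In both cases
\[
|\nabla^n(\mub-f_k)(x)-\nabla^n(\mub-f_k)(x')|\le C\beta^{n/2}\eta\,\big(\sqrt\beta\,|x-x'|\big)^{\gamma'}.
\]
Thus $\|\mub-f_k\|_{C^{n,\gamma'}(\Sigma_r)}\le C\beta^{(n+\gamma')/2}\eta$. As $\frac n2-k-1=1+n-m$, this is \eqref{bulk}, and the proof of Theorem \ref{main} is complete.
\end{proof}

\begin{remark}\label{edge}
The first term in \eqref{bulk} cannot be replaced by one that vanishes as $r\to0$. Take $V(x)=|x|^2$. Then $\Sigma$ is a ball of some radius $R$, every $f_k$ equals $\Lambda$, and $\mub$ is radial. Let $\phi(s)\ge0$ be the value of $u+\log\Lambda$ at radius $R+s\beta^{-1/2}$. By \eqref{grad}, $\phi''=\cd(\muv-\mub)+O(\beta^{-1/2})$ on $[-1,1]$. For large $\beta$ we thus have $|\phi''|\le C$ on $[-1,1]$ and, by \eqref{gauss}, $\phi''\le-c$ on $(0,1]$. The first of these bounds and $0\le\phi\le C$ give $|\phi'(0)|\le C\sqrt{\phi(0)}$. Hence
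\[
0\le\phi(1)\le\phi(0)+C\sqrt{\phi(0)}-c/2,
\]
so $\phi(0)$ is bounded away from zero. On $\partial\Sigma$, the difference $f_k-\mub=\Lambda(1-e^{-\phi(0)})$ therefore stays of order one as $\beta\to\infty$.
\end{remark}

\end{document}
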